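\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Exact Asymptotic Composition Theorems\\ for Mutual Information of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, how far the Sibson, Arimoto, Csisz\'ar, and Lapidoth--Pfister mutual informations and $\alpha$-maximal leakage are from their limits after $n$ conditionally i.i.d.\ observations of a finite random variable. The results hold for every positive order and every channel, with an arbitrary output alphabet. The exponent was known to be independent of the order for orders of at least one. We find the critical order below which this fails.
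\end{abstract}

\section{Introduction}

An adversary who can repeat a noisy measurement of a secret will eventually learn it, and a composition theorem says how soon. Let $Y_1,\dots,Y_n$ be conditionally i.i.d.\ given $X$, with distinct conditional laws $Q_x$. For finite alphabets and $\alpha\ge1$, Wu, Wagner, Issa, and Suh~\cite{Wu} proved that Sibson mutual information satisfies
\begin{equation}\label{eq:old}
H_{1/\alpha}(X)-I^S_\alpha(X;Y^n)=e^{-nE_1+o(n)},
\end{equation}
where $E_1$ is the least Chernoff information between two of the $Q_x$. They obtained the same exponent for Arimoto mutual information, capacity, and $\alpha$-maximal leakage. The factor $e^{o(n)}$ hides all dependence on the prior, the order, and the measure. Orders below one, and the measures of Csisz\'ar and of Lapidoth and Pfister, are set aside in~\cite{Wu}.

We replace~\eqref{eq:old} by an asymptotic equality. It covers all of these measures and all $\alpha\in(0,\infty]$, and it requires no assumption on the output alphabet, on supports, or on moments. In the simplest case the $Q_x$ are mutually absolutely continuous, their log-likelihood ratios are nonlattice, and $\alpha\ge1$. For Arimoto mutual information with prior $p$, the result then reads
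\begin{equation}\label{eq:intro}
H_\alpha(X)-I^A_\alpha(X;Y^n)\sim\frac{e^{-nE_1}}{\sqrt{2\pi n}}\sum_{\{a,b\}}\frac{p_a^{1-s}p_b^{s}}{\sigma\,s(1-s)}\,\mathrm B\Big(1-\frac s\alpha,\,1-\frac{1-s}\alpha\Big).
\end{equation}
The sum is over the pairs with Chernoff information $E_1$. For each pair, $s$ is the optimal tilting parameter and $\sigma^2$ is the tilted variance of the log-likelihood ratio; $\mathrm B$ is the beta function.

Three further effects appear in general. First, when the supports differ, the factor $n^{-1/2}$ can become $1$, and for Shannon mutual information it can also become $n^{1/2}$ or $n$. Second, the exponent is strictly smaller than $E_1$ below a critical order, which lies in $[1/2,1)$ when the supports agree. Third, for $\alpha\le1/2$ the Lapidoth--Pfister measure has an exponent of its own, and it depends on the prior.

For Shannon mutual information, the study of the exponent goes back to R\'enyi~\cite{Renyi} and Vajda~\cite{Vajda}; see also Kanaya and Han~\cite{KH}. Since~\cite{Wu}, Taylor, Vippathalla, and Coon~\cite{TVC} have obtained the exponent $E_1$ for an axiomatically defined class of leakage measures, and Rameshwar and Weinberger~\cite{RW} have estimated the Shannon gap and the dispersion gap up to polynomial factors. Sharper results are available in special cases. Alvarado \emph{et al.}~\cite{ABAK} found the exact asymptotics of the Shannon gap on the Gaussian channel; for the limit of Sibson mutual information on that channel, see~\cite{MDC}. At $\alpha=\infty$ the gap is asymptotic to a Bayes error probability. For two hypotheses this falls under the theorem of Bahadur and Ranga Rao~\cite{BR}, given the usual regularity. For several hypotheses, even quantum ones, Cheng and Liu~\cite{CL} determine it up to a constant factor under similar conditions.

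Our proof follows~\cite{BR} in changing measure to a tilted distribution and then applying a limit theorem. The main additional step is to describe how three or more hypotheses can compete at the same tilted distribution. We show that only four configurations occur, and that each reduces to a one-dimensional random walk.

\section{Sibson, Arimoto, Csisz\'ar, Lapidoth--Pfister, and Chernoff}

Logarithms are natural. The secret $X$ takes values in a set $\mathcal X$ of size $2\le M<\infty$, and its distribution $p$ has full support. The rows $Q_x$ of the channel are probability measures on a measurable space $\mathcal Y$, with densities $q_x$ relative to a $\sigma$-finite measure $\mu$, such as $\sum_xQ_x$. Put $L_x(y^n)=\prod_iq_x(y_i)$ and $L=(L_x)_{x\in\mathcal X}$. Integrals are with respect to $\mu$ or $\mu^n$. Products and powers of vectors are coordinatewise, $\|z\|_\alpha=(\sum_xz_x^\alpha)^{1/\alpha}$, and $\|z\|_\infty=\max_xz_x$. We fix $\alpha\in(0,\infty]$ and write
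\[
\rho=\frac1\alpha-1,\qquad \beta=\min(\alpha,1),\qquad N_n(w)=\int\|wL\|_\alpha\quad\text{for }w\in[0,\infty)^{\mathcal X}.
\]

\begin{definition}
The \emph{R\'enyi entropy} and \emph{R\'enyi divergence} of order $t$ are
\[
H_t(X)=H_t(p)=\frac1{1-t}\log\sum_xp_x^t,\qquad D_t(P\|R)=\frac1{t-1}\log\int(dP)^t(dR)^{1-t},
\]
extended to $t\in\{0,1,\infty\}$ in the usual way. We write $H=H_1$ and $D=D_1$. The \emph{Arimoto conditional entropy} $H_\alpha(X|Y^n)$ under a prior $w$ is
\[
G_n(w)=\rho^{-1}\log N_n(w).
\]
For $\alpha=1$, $G_n(w)$ is the Shannon conditional entropy under $w$.
\end{definition}

\begin{definition}[\cite{Sibson,Arimoto,Csiszar,LP}]
The \emph{Sibson}, \emph{Arimoto}, \emph{Csisz\'ar} (or Augustin), and \emph{Lapidoth--Pfister} mutual informations of order $\alpha\neq1$ are
\begin{align*}
I^S_\alpha(X;Y^n)&=-\rho^{-1}\log N_n(p^{1/\alpha}), & I^A_\alpha(X;Y^n)&=H_\alpha(X)-G_n(p),\\
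I^C_\alpha(X;Y^n)&=\inf_R\sum_xp_xD_\alpha(Q_x^n\|R), & I^{LP}_\alpha(X;Y^n)&=\inf_{r,R}D_\alpha(P_{XY^n}\|r\times R),
\end{align*}
where $r$ and $R$ are distributions on $\mathcal X$ and $\mathcal Y^n$. For $\alpha=1$ all four equal $I(X;Y^n)$.
\end{definition}

\begin{definition}
The \emph{capacity of order $\alpha$}, written $\mathcal C_\alpha(X;Y^n)$, is the supremum of $I^S_\alpha(X;Y^n)$ over priors with full support.
\end{definition}

For $\alpha>1$ this is the $\alpha$-maximal leakage of Liao \emph{et al.}~\cite{Liao}, and for $\alpha=\infty$ it is maximal leakage. At $\alpha=1$, $\alpha$-maximal leakage equals $I(X;Y^n)$.

\begin{definition}
For $a,b\in\mathcal X$ and $s\in[0,1]$, let
\[
\Lambda_{ab}(s)=\log\int_{\{q_aq_b>0\}}q_a^{1-s}q_b^s .
\]
The \emph{truncated Chernoff information} and its minimum over ordered pairs are
\[
\mathscr C_\alpha(Q_a\|Q_b)=-\min_{0\le s\le\beta}\Lambda_{ab}(s),\qquad E_\alpha=\min_{a\ne b}\mathscr C_\alpha(Q_a\|Q_b).
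\]
\end{definition}

For $\alpha\ge1$, $\mathscr C_\alpha$ is the ordinary Chernoff information. If $Q_a$ and $Q_b$ are not mutually singular, then $\Lambda_{ab}$ is finite, convex, and continuous on $[0,1]$. In that case we take a minimizer $s\in[0,\beta]$ and let $P_{ab}$ be the distribution with density
\begin{equation}\label{eq:tilt}
e^{-\Lambda_{ab}(s)}\,q_a^{1-s}q_b^s\,\one\{q_aq_b>0\}.
\end{equation}
By Lemma~\ref{lem:var} in Appendix~\ref{app:lemmas}, it does not depend on the choice of minimizer.

\emph{Other Notation:} We write $p^{(t)}=p^t/\|p^t\|_1$, and $u=p^{(0)}$ for the uniform distribution. For $A\subseteq\mathcal X$, $z_A$ is the restriction of $z$ to $A$, and $z(A)=\sum_{x\in A}z_x$. For a nonnegative vector $z$ of any length, put
\[
\phi(z)=\begin{cases}\rho^{-1}\big(\|z\|_\alpha-\|z\|_1\big),&\alpha\ne1,\\[2pt] \sum_xz_x\log(\|z\|_1/z_x),&\alpha=1.\end{cases}
\]
Let $c_\alpha=\max(\alpha,1)/|1-\alpha|$, with $c_1=c_\infty=1$. The relation $a_n\sim b_n$ means $a_n=(1+o(1))b_n$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

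\section{The Result}

As in~\cite{Wu}, we assume that the rows are distinct, so that $E_\alpha>0$. If they are pairwise mutually singular, then one observation reveals $X$ and every measure equals its limit. We exclude this case, so that $E_\alpha<\infty$.

Call an ordered pair $(a,b)$ \emph{closest} if $\mathscr C_\alpha(Q_a\|Q_b)=E_\alpha$. Let $\mathcal D$ be the set of distributions $P_{ab}$ arising from closest pairs. A distribution that arises from several pairs is counted once. For $P\in\mathcal D$ with density $f$, let $Y,Y_1,Y_2,\dots$ be i.i.d.\ with law $P$, and put
\[
\xi_x=E_\alpha+\log\frac{q_x(Y)}{f(Y)},\qquad m_x=\E\xi_x=E_\alpha-D(P\|Q_x),\qquad S_x=\sum_{i=1}^n\xi_x(Y_i).
\]
The value $-\infty$ is allowed. Note that
\begin{equation}\label{eq:mgf}
\E e^{\xi_x}\le e^{E_\alpha}<\infty.
\end{equation}
Let $m_{(1)}\ge m_{(2)}$ be the two largest of the $m_x$, counted with multiplicity, and let $A=\{x:m_x\ge m_{(2)}\}$. These are the hypotheses that compete at $P$. Identities among the $\xi_x$ are meant almost surely.

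\begin{prop}\label{prop:types}
Each $P\in\mathcal D$ is of exactly one of the following types.
\begin{enumerate}
\item \emph{Regular:} $A=\{a,b\}$, $\xi_a=-s\ell$, and $\xi_b=(1-s)\ell$. Here $\ell=\log(q_b(Y)/q_a(Y))$ has mean zero and variance $\sigma^2\in(0,\infty)$, and $s\in(0,1)$ satisfies $\max(s,1-s)\le\alpha$.
\item \emph{Untied:} $A=\{a\}\cup B$, where $m_a>m_b$ and $(1-\beta)\xi_a+\beta\xi_b=0$ for all $b\in B$.
\item \emph{Flat:} $\xi_x=0$ for all $x\in A$.
\item \emph{Mixed:} $\alpha\ge1$ and $A=B\cup V$, where $B\ne\emptyset$, $\xi_b=0$ for $b\in B$, and $|V|\in\{1,2\}$. The $\xi_v$, $v\in V$, are nonconstant and have mean zero. If there are two, each is a negative multiple of the other.
\end{enumerate}
\end{prop}

For a prior $w$ with full support, we define the contribution $K_n(P,w)$ according to the type of $P$.

\emph{Regular type.} Put $h(t)=e^{-st}\phi(1,e^t)$. If $\alpha>\max(s,1-s)$, let
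\begin{equation}\label{eq:Kreg}
K_n=\frac{w_a^{1-s}w_b^s}{\sigma\sqrt{2\pi n}}\times
\begin{cases}
\dfrac{1}{s(1-s)}\,\mathrm B\Big(1-\dfrac s\alpha,\,1-\dfrac{1-s}\alpha\Big),&\ell\text{ nonlattice},\\[10pt]
d\displaystyle\sum_{k\in\mathbb Z}h\Big(\log\frac{w_b}{w_a}+n\theta+kd\Big),&\ell\in\theta+d\mathbb Z\text{ with $d$ maximal}.
\end{cases}
\end{equation}
Nonlattice means that $\ell$ is not confined to any set $\theta+d\mathbb Z$. If $\alpha=\max(s,1-s)$, let
\begin{equation}\label{eq:Kcrit}
K_n=\begin{cases}\tfrac12c_\alpha w_a^{1-s}w_b^s,&\alpha>1/2,\\ 2\sqrt{w_aw_b},&\alpha=1/2.\end{cases}
\end{equation}

\emph{Untied type.} Let
\begin{equation}\label{eq:Kunt}
K_n=\begin{cases}c_\alpha w_a^{1-\beta}\sum_{b\in B}w_b^\beta,&\alpha\ne1,\\ n\,m_a\,w(B),&\alpha=1.\end{cases}
\end{equation}

\emph{Flat type.} Let $K_n=\phi(w_A)$.

\emph{Mixed type.} With $\tau_n=\sum_{v\in V}\Pr(S_v>0)$, let
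\begin{equation}\label{eq:Kmix}
K_n=\begin{cases}\tau_nc_\alpha w(B)+(1-\tau_n)\phi(w_B),&\alpha>1,\\ w(B)\sum_{v\in V}\E S_v^+,&\alpha=1.\end{cases}
\end{equation}
If the $\xi_v$ have finite variances $\sigma_v^2$, as they do whenever $\mathcal Y$ is finite, then the central limit theorem gives $\tau_n\to|V|/2$ and $\E S_v^+\sim\sigma_v\sqrt{n/(2\pi)}$. The form~\eqref{eq:Kmix} covers infinite variances as well.

Finally, set
\[
\Delta_n(w)=e^{-nE_\alpha}\sum_{P\in\mathcal D}K_n(P,w).
\]

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,\infty]$, as $n\to\infty$,
\begin{align}
H_\alpha(X)-I^A_\alpha(X;Y^n)&\sim\Delta_n(p),\label{eq:A}\\
H_{1/\alpha}(X)-I^S_\alpha(X;Y^n)&\sim\Delta_n(p^{(1/\alpha)}),\label{eq:S}\\
\log M-\mathcal C_\alpha(X;Y^n)&\sim\Delta_n(u),\label{eq:cap}\\
H(X)-I^C_\alpha(X;Y^n)&\sim\Delta_n(p).\label{eq:C}
\end{align}
If $\alpha>1/2$ and $\gamma=(2-1/\alpha)^{-1}$, then also
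\begin{equation}\label{eq:LP}
H_\gamma(X)-I^{LP}_\alpha(X;Y^n)\sim\Delta_n(p^{(\gamma)}).
\end{equation}
\end{theorem}

To first order, then, the five gaps differ only by a tilting of the prior. The exponent $E_\alpha$ is continuous and nondecreasing in $\alpha$. It therefore equals $E_1$ if and only if $\alpha$ is at least the \emph{critical order}
\[
\alpha^*=\inf\{\alpha>0:E_\alpha=E_1\}\in[0,1].
\]

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(i)] Every gap in Theorem~\ref{thm:main} has exponent $E_\alpha$. For $\alpha\le1/2$, this equals $(1-\alpha)\min_{a\ne b}D_\alpha(Q_a\|Q_b)$.
\item[(ii)] If $\mathcal Y$ is finite, every such gap is $\Theta(n^\kappa e^{-nE_\alpha})$, where $\kappa\in\{-\frac12,0\}$ for $\alpha\ne1$ and $\kappa\in\{-\frac12,0,\frac12,1\}$ for $\alpha=1$.
\item[(iii)] If the rows are mutually absolutely continuous, then $1/2\le\alpha^*<1$. For $\alpha>\alpha^*$, the sum defining $\Delta_n$ then has one term of the form~\eqref{eq:Kreg} for each unordered pair with Chernoff information $E_1$, and no other terms.
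\end{enumerate}
\end{corollary}

Part (iii) gives~\eqref{eq:intro}. The following examples show that all four types, and all four powers in (ii), occur at $\alpha=1$.
\begin{itemize}
\item A binary symmetric channel with crossover probability in $(0,1/2)$ is regular and lattice. It has $\kappa=-1/2$ and $\alpha^*=1/2$.
\item The erasure channel with erasure probability $\epsilon$ is flat. It has $H(X|Y^n)=H(X)\epsilon^n$ and $\alpha^*=0$.
\item The channel $Q_1=(\frac14,\frac14,\frac12,0)$, $Q_2=(\frac12,\frac18,0,\frac38)$ is mixed, with $\xi_1=0$ and $\xi_2=\pm\log2$. It has $H(X|Y^n)\sim p_1(\log2)\sqrt{n/(2\pi)}\,2^{-n}$.
\item The Z-channel $Q_1=(1,0)$, $Q_2=(\epsilon,1-\epsilon)$ is untied. It has $H(X|Y^n)\sim p_2\,n\epsilon^n\log(1/\epsilon)$ and $E_\alpha=\beta\log(1/\epsilon)$, so $\alpha^*=1$.
\end{itemize}
By the last example, $[1,\infty]$ is the largest set of orders on which~\eqref{eq:old} holds for every channel. For Gaussian rows with a common variance we have $s=1/2$, and the ratio of~\eqref{eq:intro} at $\alpha=1$ to its value at $\alpha=\infty$ is $\mathrm B(\frac12,\frac12)=\pi$, as in~\cite{ABAK}.

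The one case left by Theorem~\ref{thm:main} behaves differently. Let $p_*=\max_xp_x$, and let $\mathcal M=\{x:p_x=p_*\}$ be the set of modes of the prior.

\begin{theorem}\label{thm:LP}
For $0<\alpha<1/2$,
\begin{equation}\label{eq:LPlow}
\frac{\alpha}{1-\alpha}H_\infty(X)-I^{LP}_\alpha(X;Y^n)\sim\frac\alpha{1-\alpha}\,\max_{a\in\mathcal M}\sum_{b\ne a}\frac{p_b}{p_*}\,e^{-nD_{1-\alpha}(Q_a\|Q_b)}.
\end{equation}
For $\alpha=1/2$, the gap $H_\infty(X)-I^{LP}_{1/2}(X;Y^n)$ is asymptotic to the largest eigenvalue of the $\mathcal M\times\mathcal M$ matrix
\[
T_n(a,a')=\one\{a\ne a'\}\,\zeta_{aa'}^n+\sum_{b\notin\mathcal M}\frac{p_b}{p_*-p_b}\,\zeta_{ab}^n\zeta_{a'b}^n,\qquad \zeta_{ab}=\int\sqrt{q_aq_b}.
\]
\end{theorem}

Under a uniform prior, for example, the Lapidoth--Pfister exponent is $E_\alpha$ for $\alpha\ge1/2$ and $E_\alpha/\alpha$ for $\alpha<1/2$. It jumps by a factor of two at $\alpha=1/2$.

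In both theorems the channel, prior, and order are fixed as $n\to\infty$. The next four sections prove the theorems. Proposition~\ref{prop:types}, Corollary~\ref{cor}, and the facts about random walks that we need are proved in Appendix~\ref{app:lemmas}. Appendix~\ref{app:infinite} shows that the finiteness of $\mathcal X$ cannot be dropped.

\section{Proof for Arimoto and Shannon}\label{sec:arimoto}

Let $\Phi_n(w)=\int\phi(wL)$. For a probability vector $w$,
\begin{equation}\label{eq:GPhi}
G_n(w)=\rho^{-1}\log\big(1+\rho\,\Phi_n(w)\big)\quad(\alpha\ne1),\qquad G_n(w)=\Phi_n(w)\quad(\alpha=1).
\end{equation}
To prove~\eqref{eq:A}, it is thus enough to show that $\Phi_n(w)\sim\Delta_n(w)$ for each fixed $w$ with full support.

For all large $n$,
\begin{equation}\label{eq:Kbounds}
cn^{-1/2}\le K_n(P,w)\le Cn.
\end{equation}
For the mixed type this follows from Lemma~\ref{lem:walk}(a) and (c), since $\E S_v^+=\frac12\E|S_v|$. For~\eqref{eq:Kreg} it holds because $h$ is positive and continuous and, by~\eqref{eq:htails} below, decays exponentially. It is immediate in the other cases. Errors of order $e^{-n(E_\alpha+c)}$ are therefore negligible.

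We begin by showing that the size of $\phi$ is controlled by its two largest arguments. For $t\in[0,1]$, let $g(t)=t^\beta$ if $\alpha\ne1$ and $g(t)=t\log(e/t)$ if $\alpha=1$. This function is increasing and satisfies $g(tt')\le g(t)g(t')$.

\begin{lemma}\label{lem:phi}
The function $\phi$ is continuous, homogeneous of degree one, and nondecreasing in each coordinate. If $z_1\ge\dots\ge z_M\ge0$ and $z_1>0$, then:
\begin{enumerate}
\item[(a)] $c\,z_1g(z_2/z_1)\le\phi(z_1,z_2)\le\phi(z)\le C\,z_1g(z_2/z_1)$;
\item[(b)] $\phi(z)=(c_\alpha+o(1))\sum_{j\ge2}z_1g(z_j/z_1)$ as $z_2/z_1\to0$;
\item[(c)] if $J\supseteq\{1,2\}$, $\epsilon\le1$, and $z_j\le\epsilon z_2$ for all $j\notin J$, then $\phi(z_J)\le\phi(z)\le(1+Cg(\epsilon))\phi(z_J)$.
\end{enumerate}
The constants depend only on $\alpha$ and $M$.
\end{lemma}

\begin{proof}
Continuity and homogeneity are clear. For $\alpha=\infty$ we have $\phi(z)=\sum_{j\ge2}z_j$, and the remaining claims follow at once. Let $\alpha<\infty$ and scale so that $z_1=1$. For $z_j>0$,
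\[
\partial_j\phi(z)=\rho^{-1}\big((\|z\|_\alpha/z_j)^{1-\alpha}-1\big)\quad(\alpha\ne1),\qquad \partial_j\phi(z)=\log(\|z\|_1/z_j)\quad(\alpha=1).
\]
This is nonnegative. As $\|z\|_\alpha\le M^{1/\alpha}$, it is at most $Cz_j^{\beta-1}$ or $C\log(e/z_j)$, respectively. Hence raising a coordinate $j\ge2$ from $0$ to $z_j$ increases $\phi$ by at most $Cg(z_j)$. Since $\phi(1,0,\dots,0)=0$, this gives the upper bound in (a).

Let $t=\sum_{j\ge2}z_j^\alpha$. For $\alpha\ne1$, as $z_2\to0$,
\[
\phi(z)=\rho^{-1}\Big((1+o(1))\frac t\alpha-\sum_{j\ge2}z_j\Big).
\]
The first term dominates if $\alpha<1$, and the second if $\alpha>1$. For $\alpha=1$ we have $\phi(z)=(1+t)\log(1+t)+\sum_{j\ge2}z_j\log(1/z_j)$. This proves (b). The lower bound in (a) follows from (b), because $\phi(1,\cdot)$ is continuous and positive on $(0,1]$. In (c), the coordinates outside $J$ add at most $Cg(\epsilon z_2)\le Cg(\epsilon)g(z_2)$, which is at most $Cg(\epsilon)\phi(z_J)$ by (a).
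\end{proof}

\subsection{Change of Measure}

Let $\Omega_{ab}$ be the set of $y^n$ for which $w_aL_a$ is the largest coordinate of $wL$, $w_bL_b$ is the second largest, and $L_b>0$. Ties are resolved by a fixed order on $\mathcal X$. These sets are disjoint, and $\phi(wL)=0$ outside their union. If $Q_a\perp Q_b$, then $\Omega_{ab}$ is null. For any other pair that is not closest, continuity gives an $s\in(0,\beta)$ with $\Lambda_{ab}(s)<-E_\alpha$. Since $g(t)\le Ct^s$, Lemma~\ref{lem:phi}(a) yields
\[
\int_{\Omega_{ab}}\phi(wL)\le C\int L_a^{1-s}L_b^s=Ce^{n\Lambda_{ab}(s)},
\]
which is negligible.

Now fix $P\in\mathcal D$. Call $(a,b)$ \emph{active} if it is closest and $P_{ab}=P$. By~\eqref{eq:tilt}, every active pair satisfies
\begin{equation}\label{eq:relation}
(1-s)\xi_a+s\xi_b=0\quad\text{for some }s\in[0,\beta].
\end{equation}
Let $\Omega$ be the union of the $\Omega_{ab}$ over active pairs. Almost everywhere on $\Omega$ all the $f(y_i)$ are positive, and $L_x=e^{-nE_\alpha}e^{S_x}\prod_if(y_i)$. With $Z_x=w_xe^{S_x}$, homogeneity gives
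\[
\int_\Omega\phi(wL)=e^{-nE_\alpha}\,\E[\phi(Z)\one_\Omega].
\]
Each closest pair is active for exactly one $P$. It therefore remains to prove that
\begin{equation}\label{eq:goal}
\E[\phi(Z)\one_\Omega]\sim K_n(P,w).
\end{equation}

If $(a,b)$ is active, then $Z_a^{1-s}Z_b^s\le1$ by~\eqref{eq:relation}. On $\Omega_{ab}$ we also have $Z_b\le Z_a$, so $Z_b\le Z_a^{1-\beta}Z_b^\beta\le1$. Let $W=1+\max_xS_x^+$. Lemma~\ref{lem:phi}(a) gives
\begin{equation}\label{eq:dom}
\phi(Z)\one_\Omega\le C\quad(\alpha\ne1),\qquad \phi(Z)\one_\Omega\le CW\quad(\alpha=1).
\end{equation}
By~\eqref{eq:mgf}, each $\xi_x^+$ is square integrable, so $\E W^2=O(n^2)$.

\subsection{The Untied Type}

By the strong law of large numbers, $S_x/n\to m_x$ almost surely, also when $m_x=-\infty$. Hence $Z_b/Z_a\to0$ and $Z_x/Z_b\to0$ for $b\in B$ and $x\notin A$. The pairs $(a,b)$ with $b\in B$ are active by Lemma~\ref{lem:active}, so $Y^n\in\Omega$ for all large $n$. Lemma~\ref{lem:phi}(b) and (c) now give, almost surely,
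\[
\phi(Z)\one_\Omega\sim c_\alpha\sum_{b\in B}Z_a\,g(Z_b/Z_a).
\]
Recall that $(1-\beta)S_a+\beta S_b=0$. For $\alpha\ne1$, the right-hand side equals the constant in~\eqref{eq:Kunt}. For $\alpha=1$, it equals $w(B)S_a+O(1)$, where $S_a/n\to m_a>0$. In both cases $\phi(Z)\one_\Omega/K_n\to1$ almost surely. This ratio has bounded second moment by~\eqref{eq:dom}, so it is uniformly integrable, and~\eqref{eq:goal} follows.

\subsection{The Other Three Types}

Here $m_x=0$ for $x\in A$, and by Lemma~\ref{lem:active} the active pairs are exactly the ordered pairs in $A$. The argument for~\eqref{eq:dom} thus gives the same bounds for $\phi(Z_A)$, without the indicator. We first remove the coordinates outside $A$ by showing that
\begin{equation}\label{eq:reduce}
\E[\phi(Z)\one_\Omega]=(1+o(1))\,\E\phi(Z_A)+O(e^{-cn}).
\end{equation}

Choose $\delta>0$ with $m_x<-3\delta$ for all $x\notin A$. Let $Z'\ge Z''$ be the two largest coordinates of $Z_A$, and define
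\[
\mathcal E_1=\{Z_x>e^{-2\delta n}\text{ for some }x\notin A\},\qquad \mathcal E_2=\{Z''<e^{-\delta n}\}.
\]
Outside $\mathcal E_1\cup\mathcal E_2$ we have $Y^n\in\Omega$, and Lemma~\ref{lem:phi}(c) with $\epsilon=e^{-\delta n}$ gives $\phi(Z)=(1+o(1))\phi(Z_A)$ uniformly.

The event $\mathcal E_1$ has exponentially small probability. This follows from~\eqref{eq:mgf} and the Chernoff bound, applied to $\max(\xi_x,-t)$ with $t$ so large that its mean is below $-3\delta$. For the flat type, $\mathcal E_2$ is eventually empty. For the regular type it has exponentially small probability, since by~\eqref{eq:mgf} the moment generating function of $\ell$ is finite on $[-s,1-s]$. By~\eqref{eq:dom} and the Cauchy--Schwarz inequality, such events contribute $O(e^{-cn})$ to both expectations.

For the mixed type, $\mathcal E_2$ need not be so unlikely, but the integrands are small on it. Indeed $\beta=1$, and on $\Omega$ the two largest coordinates of $Z$ are $Z'$ and $Z''$. By Lemma~\ref{lem:phi}(a), on $\mathcal E_2$ both $\phi(Z)\one_\Omega$ and $\phi(Z_A)$ are at most
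\[
CZ''\log(eZ'/Z'')\le Ce^{-\delta n/2}W.
\]
This proves~\eqref{eq:reduce}. It remains to show that $\E\phi(Z_A)\sim K_n$.

\medskip\noindent\textbf{Flat type.} Here $Z_A=w_A$, so $\E\phi(Z_A)=K_n$.

\medskip\noindent\textbf{Regular type.} By homogeneity,
\[
\phi(Z_A)=w_a^{1-s}w_b^s\,h\Big(\log\frac{w_b}{w_a}+\sum_{i=1}^n\ell(Y_i)\Big).
\]
By Lemma~\ref{lem:phi}(b), as $t\to+\infty$,
\begin{equation}\label{eq:htails}
h(-t)\sim c_\alpha e^{st}g(e^{-t}),\qquad h(t)\sim c_\alpha e^{(1-s)t}g(e^{-t}).
\end{equation}

Suppose that $\alpha=\max(s,1-s)$. If $\alpha>1/2$, then $h$ is bounded and tends to $c_\alpha$ at one end of the line and to $0$ at the other, so the central limit theorem gives~\eqref{eq:Kcrit}. If $\alpha=1/2$, then $h\equiv2$, which again gives~\eqref{eq:Kcrit}.

Suppose that $\alpha>\max(s,1-s)$. Then $h$ decays exponentially at both ends, and Lemma~\ref{lem:walk}(b) gives~\eqref{eq:Kreg} once we compute $\int h$. For $\alpha=\infty$, the integral is $1/s+1/(1-s)$, as required. For $\alpha<\infty$, let $\psi(z)=\phi(1,z)$, so that $\psi''(z)=-\alpha z^{\alpha-2}(1+z^\alpha)^{1/\alpha-2}$. Both $z^{-s}\psi(z)$ and $z^{1-s}\psi'(z)$ vanish at $0$ and at $\infty$. This follows from~\eqref{eq:htails}, the derivative bound in the proof of Lemma~\ref{lem:phi}, and the estimate $\psi'(z)=O(z^{-\alpha})$ at $\infty$. Two integrations by parts and the substitution $v=z^\alpha$ give
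\begin{align*}
\int_{\mathbb R}h(t)\,dt=\int_0^\infty z^{-s-1}\psi(z)\,dz&=-\frac1{s(1-s)}\int_0^\infty z^{1-s}\psi''(z)\,dz\\
&=\frac1{s(1-s)}\int_0^\infty v^{-s/\alpha}(1+v)^{1/\alpha-2}\,dv.
\end{align*}
The last integral is $\mathrm B(1-s/\alpha,\,1-(1-s)/\alpha)$.

\medskip\noindent\textbf{Mixed type.} By Lemma~\ref{lem:walk}(a), $|S_v|\to\infty$ in probability for $v\in V$. At most one $S_v$ is positive.

Let $\alpha>1$. If one of the $Z_v$ tends to $\infty$ and the other, if present, tends to $0$, then $\phi(Z_A)\to c_\alpha w(B)$ by Lemma~\ref{lem:phi}(b). If all the $Z_v$ tend to $0$, then $\phi(Z_A)\to\phi(w_B)$. As $\phi(Z_A)$ is bounded, we get $\E\phi(Z_A)=K_n+o(1)$. By Lemma~\ref{lem:walk}(c), $K_n$ is bounded away from zero for large $n$.

Let $\alpha=1$. We claim that $\phi(Z_A)-w(B)\sum_vS_v^+$ is bounded. This is clear if no $S_v$ is positive. If $S_v>0$, then $\log\|Z_A\|_1=S_v+O(1)$. In the sum defining $\phi(Z_A)$, the term of $b\in B$ is then $w_bS_v+O(1)$. The term of $v$ is at most $\|Z_A\|_1-Z_v\le1$. The term of the other element of $V$, if present, is $O((1+S_v)e^{-cS_v})$. This proves the claim, so $\E\phi(Z_A)=K_n+O(1)$. Finally, $K_n\to\infty$ because $\E S_v^+=\frac12\E|S_v|$.

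\medskip
This establishes~\eqref{eq:goal} for every type, and hence~\eqref{eq:A}.

\section{Proof for Sibson, Capacity, and $\alpha$-Maximal Leakage}

Since $N_n$ is homogeneous of degree one,
\begin{equation}\label{eq:SA}
H_{1/\alpha}(X)-I^S_\alpha(X;Y^n)=G_n(p^{(1/\alpha)}).
\end{equation}
Thus~\eqref{eq:S} follows from Section~\ref{sec:arimoto}. The remaining measures involve an optimization over the prior. The next lemma shows that it has no effect at first order.

\begin{lemma}\label{lem:stable}
Let $\Psi$ be a lower semicontinuous function from the probability simplex on $\mathcal X$ to $[0,\infty]$ whose only zero is $r^*$. Let $r\mapsto w(r)$ map the simplex to itself and be continuous at $r^*$, and suppose that $w^*=w(r^*)$ has full support. Then for every real $t\ne0$,
\[
\inf_r\big[\Psi(r)+t\,G_n(w(r))\big]\sim t\,\Delta_n(w^*).
\]
\end{lemma}

\begin{proof}
Because $\phi$ is monotone and homogeneous, every $w$ satisfies
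\begin{equation}\label{eq:compare}
\Big(\min_x\frac{w_x}{w^*_x}\Big)\Phi_n(w^*)\le\Phi_n(w)\le\Big(\max_x\frac{w_x}{w^*_x}\Big)\Phi_n(w^*).
\end{equation}
By~\eqref{eq:GPhi}, it follows that $G_n(w)=(1+o(1))\Phi_n(w)\to0$ uniformly in $w$. The choice $r=r^*$ bounds the infimum above by $tG_n(w^*)$. Any $r$ that does at least as well has $\Psi(r)\le|t|\sup_wG_n(w)=o(1)$. By compactness and lower semicontinuity, the set of such $r$ shrinks to $r^*$. On this set the objective is at least $tG_n(w(r))$, which is uniformly $(1+o(1))\,tG_n(w^*)$ by~\eqref{eq:compare}.
\end{proof}

By~\eqref{eq:SA} and continuity, for $\alpha<\infty$,
\[
\log M-\mathcal C_\alpha(X;Y^n)=\inf_r\big[\log M-H_{1/\alpha}(r)+G_n(r^{(1/\alpha)})\big].
\]
Lemma~\ref{lem:stable} with $r^*=w^*=u$ gives~\eqref{eq:cap}. For $\alpha=\infty$, \eqref{eq:cap} is the same statement as~\eqref{eq:S}.

\section{Proof for Csisz\'ar}

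We may assume that $\alpha\ne1$. Then~\eqref{eq:C} follows from Lemma~\ref{lem:stable}, with $t=\rho$ and $r^*=w^*=p$, and the identity
\begin{equation}\label{eq:aug}
H(X)-I^C_\alpha(X;Y^n)=\rho^{-1}\min_w\big[D(p\|w)+\log N_n(w)\big],
\end{equation}
in which $w$ ranges over probability vectors. This is a form of a known relation between the Csisz\'ar and Sibson informations; see Nakibo\u{g}lu~\cite{Nak}. Here is a short derivation.

Let $\alpha<\infty$. As $\log N_n$ is continuous on the simplex, the minimum is attained at some $w$ with full support. Write $N=N_n(w)$. The function $\log N_n(w)-\sum_xp_x\log w_x$ is invariant under scaling of $w$, so its gradient vanishes at the minimizer. Differentiating under the integral, we find that each
\[
U_x=\frac{(w_xL_x)^\alpha\,\|wL\|_\alpha^{1-\alpha}}{p_xN}
\]
is a probability density. Moreover $\sum_xp_xU_x=R^*$, where $R^*=\|wL\|_\alpha/N$. Identify a distribution $R$ with the density of its absolutely continuous part. The power mean inequality gives
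\begin{align*}
D_\alpha(Q_x^n\|R)-\frac1{\alpha-1}\log\frac{p_xN^\alpha}{w_x^\alpha}
&=-\frac1{1-\alpha}\log\int U_x\Big(\frac R{R^*}\Big)^{1-\alpha}\ \ge\ -\log\int U_x\frac R{R^*}.
\end{align*}
By Jensen's inequality, the $p$-average of the right-hand side is at least $-\log\int R\ge0$. Equality holds throughout for $R=R^*$. Hence $I^C_\alpha=\frac1{\alpha-1}\sum_xp_x\log(p_xN^\alpha/w_x^\alpha)$, which rearranges to~\eqref{eq:aug}.

For $\alpha=\infty$ and a positive vector $w$, we have $D_\infty(Q_x^n\|R)\le-\log w_x$ for all $x$ if and only if $R\ge\|wL\|_\infty$ almost everywhere. Thus $I^C_\infty=\inf\{-\sum_xp_x\log w_x:N_n(w)\le1\}$, and rescaling $w$ gives~\eqref{eq:aug}.

\section{Proof for Lapidoth--Pfister}

Again we may assume that $\alpha\ne1$. Fix $r$; if $\alpha>1$, it must have full support for the divergence to be finite. Let $R^*$ have density proportional to $\|pr^\rho L\|_\alpha$. As in Sibson's identity~\cite{Sibson,LP},
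\[
D_\alpha(P_{XY^n}\|r\times R)=-\rho^{-1}\log N_n(pr^\rho)+D_\alpha(R^*\|R).
\]
Therefore
\begin{equation}\label{eq:LPN}
I^{LP}_\alpha(X;Y^n)=\inf_r\big[-\rho^{-1}\log N_n(pr^\rho)\big].
\end{equation}

\subsection{The Case $\alpha>1/2$}

Here $\gamma=1/(1-\rho)$ and $p=\|p\|_\gamma\,(p^{(\gamma)})^{1-\rho}$. Hence
\[
-\rho^{-1}\log\|pr^\rho\|_1=H_\gamma(p)+D_{1-\rho}(p^{(\gamma)}\|r).
\]
Put $w(r)=pr^\rho/\|pr^\rho\|_1$, defined arbitrarily where this divergence is infinite. Then~\eqref{eq:LPN} becomes
\[
I^{LP}_\alpha(X;Y^n)-H_\gamma(X)=\inf_r\big[D_{1-\rho}(p^{(\gamma)}\|r)-G_n(w(r))\big].
\]
Since $w(p^{(\gamma)})=p^{(\gamma)}$, Lemma~\ref{lem:stable} with $t=-1$ gives~\eqref{eq:LP}. This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Case $\alpha<1/2$}

Let $\nu_n=\max_rN_n(pr^\rho)$. By~\eqref{eq:LPN}, the gap in Theorem~\ref{thm:LP} equals $\rho^{-1}\log(\nu_n/p_*)$. Put
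\[
t_{ab}=p_be^{n\Lambda_{ab}(\alpha)/\alpha}=p_be^{-nD_{1-\alpha}(Q_a\|Q_b)},\qquad \Sigma_a=\sum_{b\ne a}t_{ab}.
\]
Since $\Sigma_a\to0$, it suffices to show that $\nu_n-p_*\sim\max_{a\in\mathcal M}\Sigma_a$.

For the lower bound, take $a\in\mathcal M$, $R=Q_a^n$, and $r_x\propto t_{ax}$ in the definition of $I^{LP}_\alpha$. The divergence is then $-\rho^{-1}\log(p_*+\Sigma_a)$, so $\nu_n\ge p_*+\Sigma_a$.

For the upper bound, write $N_n(pr^\rho)=\sum_xp_xr_x^\rho+\rho\,\Phi_n(pr^\rho)$. The second term is at most $\rho\,\Phi_n(p)=o(1)$. Since $\rho>1$, the first attains its maximum $p_*$ only at point masses on modes. A maximizing $r$ therefore has $\epsilon:=1-r_a\to0$ for some $a\in\mathcal M$, which may depend on $n$.

Fix $\eta\in(0,1)$ and let $k=1/\alpha$. There is a constant $C_\eta$ such that
\[
(z+z')^k\le z^k+(1+\eta)k\,z^{k-1}z'+C_\eta(z')^k\qquad(z,z'\ge0).
\]
The first two terms suffice when $z'/z$ is small, and the third suffices otherwise. Apply this with $z=(p_ar_a^\rho L_a)^\alpha$ and $z'=\sum_{b\ne a}(p_br_b^\rho L_b)^\alpha$, and integrate:
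\[
\nu_n\le p_*(1-\epsilon)^\rho+C'_\eta\,\epsilon^\rho+(1+\eta)k\sum_{b\ne a}t_{ab}^\alpha(p_*r_b)^{1-\alpha}.
\]
For large $n$, the first two terms add up to at most $p_*-(1-\eta)\rho p_*\epsilon$. As $\epsilon=\sum_{b\ne a}r_b$, we obtain
\[
\nu_n-p_*\le\sum_{b\ne a}\Big[(1+\eta)k\,t_{ab}^\alpha(p_*r_b)^{1-\alpha}-(1-\eta)\rho\,p_*r_b\Big]\le\frac{(1+\eta)^k}{(1-\eta)^\rho}\,\Sigma_a.
\]
The last step is the weighted AM--GM inequality $kx^\alpha y^{1-\alpha}\le x+\rho y$, with $x=(1+\eta)^k(1-\eta)^{-\rho}t_{ab}$ and $y=(1-\eta)p_*r_b$. Letting $\eta\to0$ proves~\eqref{eq:LPlow}.

\subsection{The Case $\alpha=1/2$}

Now $\rho=1$ and $N_n(pr)=\sum_{x,x'}\sqrt{r_xr_{x'}}\,\Gamma(x,x')$, where $\Gamma(x,x')=\sqrt{p_xp_{x'}}\,\zeta_{xx'}^n$. The matrix $\Gamma$ is symmetric with nonnegative entries, so $\nu_n=\lambda_{\max}(\Gamma)$. Also $\Gamma\to\operatorname{diag}(p)$, so $\nu_n\to p_*$.

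Split $\Gamma$ into blocks, with index $1$ for $\mathcal M$ and index $2$ for its complement, which may be empty. For large $n$, $\nu_nI-\Gamma_{22}$ is positive definite. The matrix $\nu_nI-\Gamma$ is positive semidefinite and singular, and hence so is its Schur complement. That is,
\[
\nu_n-p_*=\lambda_{\max}\big(\Gamma_{11}-p_*I+\Gamma_{12}(\nu_nI-\Gamma_{22})^{-1}\Gamma_{21}\big).
\]
The inverse converges to the diagonal matrix with entries $1/(p_*-p_b)$. Substituting this limit gives the matrix $p_*T_n$, with an error of norm $o(\|\Gamma_{12}\|^2)$. On the other hand, $\lambda_{\max}(T_n)\ge\max_aT_n(a,a)\ge c\|\Gamma_{12}\|^2$. Thus $\log(\nu_n/p_*)\sim\lambda_{\max}(T_n)$, which completes the proof of Theorem~\ref{thm:LP}.

\appendix
\section{Ancillary Lemmas}\label{app:lemmas}

The first lemma is a truncated version of the usual minimax description of Chernoff information, which also underlies the proof in~\cite{Wu}. Let
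\[
F_{ab}(P)=\max_{0\le t\le\beta}\big[(1-t)D(P\|Q_a)+tD(P\|Q_b)\big],
\]
with $F_{ab}(P)=\infty$ if either divergence is infinite.

\begin{lemma}\label{lem:var}
We have $\min_PF_{ab}(P)=\mathscr C_\alpha(Q_a\|Q_b)$. If this is finite, then the minimizer is unique, and it has density~\eqref{eq:tilt} for every $s$ that minimizes $\Lambda_{ab}$ on $[0,\beta]$.
\end{lemma}

\begin{proof}
If $Q_a\perp Q_b$, both sides are infinite. Otherwise write $\Lambda=\Lambda_{ab}$, fix a minimizing $s$, and let $P^s$ have density~\eqref{eq:tilt}. If $F_{ab}(P)<\infty$, then
\[
F_{ab}(P)\ge(1-s)D(P\|Q_a)+sD(P\|Q_b)=D(P\|P^s)-\Lambda(s).
\]
It remains to show that $F_{ab}(P^s)\le-\Lambda(s)$. We have $\Lambda'(s)=\E_{P^s}\log(q_b/q_a)$; at $s\in\{0,1\}$ this holds for the one-sided derivative, by monotone convergence. The derivative is finite. This is automatic for $0<s<1$, and at an endpoint convexity bounds it on one side and minimality on the other. Hence, for $t\in[0,\beta]$,
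\[
(1-t)D(P^s\|Q_a)+tD(P^s\|Q_b)=-\Lambda(s)-(t-s)\Lambda'(s)\le-\Lambda(s),
\]
where the inequality is the first-order condition for a minimum at $s$.
\end{proof}

\begin{lemma}\label{lem:active}
For $P\in\mathcal D$, we have $(1-\beta)m_{(1)}+\beta m_{(2)}=0$. Every pair $a\neq b$ with $m_a=m_{(1)}$ and $m_b=m_{(2)}$ is active. If $m_{(1)}=m_{(2)}$, there are no other active pairs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}, $F_{ab}(P)\ge E_\alpha$ for all $a\neq b$, with equality if and only if $(a,b)$ is active. Some pair is active, so $m_{(2)}$ is finite. When $m_a$ and $m_b$ are finite,
\[
E_\alpha-F_{ab}(P)=\min\{m_a,\ (1-\beta)m_a+\beta m_b\}.
\]
The maximum of this over $a\ne b$ is $(1-\beta)m_{(1)}+\beta m_{(2)}$, and it is attained when $m_a=m_{(1)}$ and $m_b=m_{(2)}$. It must equal zero. If $m_{(1)}=m_{(2)}$, then all $m_x\le0$, and the displayed minimum vanishes only when $m_a=m_b=0$.
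\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:types}]
Suppose first that $m_a=m_{(1)}>m_{(2)}$. For each $b\in A\setminus\{a\}$, the pair $(a,b)$ is active. Taking expectations in~\eqref{eq:relation} and comparing with Lemma~\ref{lem:active} forces $s=\beta$. Thus $P$ is untied.

Otherwise $m_x=0$ on $A$, and~\eqref{eq:relation} holds for every ordered pair in $A$. Let $B=\{x\in A:\xi_x=0\}$ and $V=A\setminus B$. For distinct $a,b\in V$, the parameter in~\eqref{eq:relation} must lie in $(0,1)$, so $\xi_a$ is a negative multiple of $\xi_b$. Three nonzero random variables cannot be pairwise negative multiples of one another. Hence $|V|\le2$.

If $V$ is empty, $P$ is flat. If there are $a\in V$ and $b\in B$, then~\eqref{eq:relation} forces $s=1$. Hence $\beta=1$, and $P$ is mixed. If $B$ is empty, then $A=V=\{a,b\}$. The parameters for $(a,b)$ and $(b,a)$ are $s$ and $1-s$, and both are at most $\beta$. As $\ell=\xi_b-\xi_a$, we get $\xi_a=-s\ell$ and $\xi_b=(1-s)\ell$. By~\eqref{eq:mgf}, $\ell$ has finite variance, so $P$ is regular.
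\end{proof}

\begin{lemma}\label{lem:walk}
Let $S$ be the sum of $n$ independent copies of a nonconstant real random variable $\xi$ with mean zero.
\begin{enumerate}
\item[(a)] $\sup_t\Pr(t\le S\le t+1)\le Cn^{-1/2}$.
\item[(b)] Suppose that $\xi$ has variance $\sigma^2<\infty$, and let $h$ be continuous with $|h(t)|\le Ce^{-c|t|}$. If $\xi$ is nonlattice, then $\sigma\sqrt{2\pi n}\,\E h(S)\to\int h$. If $\xi\in\theta+d\mathbb Z$ with $d$ maximal, then $\sigma\sqrt{2\pi n}\,\E h(S)=d\sum_kh(n\theta+kd)+o(1)$.
\item[(c)] If $\E e^\xi<\infty$, then $\liminf_n\Pr(S>0)>0$, even when the variance is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the standard bound on the concentration function~\cite[Ch.~III]{Petrov}.

For (b), we use the local limit theorems~\cite[Sec.~3.5]{Durrett}. In the nonlattice case, $\sigma\sqrt{2\pi n}\Pr(S\in J)$ tends to the length of $J$ for each bounded interval $J$. In the lattice case, $\sigma\sqrt{2\pi n}\Pr(S=t)\to d$ uniformly over the points $t\in n\theta+d\mathbb Z$ in any bounded interval. These give (b) for compactly supported $h$, and (a) controls the tails uniformly in $n$.

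For (c), let $\chi(z)=e^z-1-z$ and $\omega(t)=\E\chi(t\xi)=\E e^{t\xi}-1$. The ratio $\chi(z)/z^2=\int_0^1(1-v)e^{vz}\,dv$ is increasing. Hence $\chi(2z)\le4\chi(z)$ for $z\le0$, and $z^2/2\le\chi(z)\le z^2e^z/2$ for $z\ge0$. For $0<t\le1/4$, it follows that $\omega(t)\ge\frac12t^2\E(\xi^+)^2>0$ and that
\[
\omega(2t)\le4\omega(t)+2t^2\,\E\big[(\xi^+)^2e^{\xi^+/2}\big]\le C\omega(t).
\]
For large $n$, choose $t\in(0,1/4]$ with $\omega(t)=1/n$. Then $\E e^{tS}\ge2$ and $\E e^{2tS}\le e^C$. By the Cauchy--Schwarz inequality, $2\le1+e^{C/2}\Pr(S>0)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim of (i) follows from~\eqref{eq:Kbounds}. For the second, note that $-\Lambda_{ab}(\alpha)=(1-\alpha)D_\alpha(Q_b\|Q_a)$. Let $\alpha<1/2$, and choose $a\neq b$ to maximize $\Lambda_{ab}(\alpha)$. Clearly $E_\alpha\ge-\Lambda_{ab}(\alpha)$. Since $\Lambda_{ab}(\alpha)\ge\Lambda_{ba}(\alpha)=\Lambda_{ab}(1-\alpha)$, convexity shows that $\Lambda_{ab}$ is nonincreasing on $[0,\alpha]$, so equality holds. The case $\alpha=1/2$ follows by continuity.

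Part (ii) can be read from the formulas for $K_n$.

In (iii), each $\Lambda_{ab}$ is strictly convex and vanishes at $0$ and $1$. It thus has a unique minimizer $s_{ab}=1-s_{ba}\in(0,1)$. We have $\alpha^*\le\max_{a\ne b}s_{ab}<1$. For a pair with Chernoff information $E_1$, we have $\alpha^*\ge\max(s_{ab},s_{ba})\ge1/2$.

Let $\alpha>\alpha^*$. Every pair with Chernoff information $E_1$ is then closest. Conversely, let $(a,b)$ be closest. Since $E_{\alpha^*}=E_\alpha$, the minimum of $\Lambda_{ab}$ on $[0,\beta]$ is attained in $(0,\alpha^*]$, which is interior to $[0,\beta]$. So it is attained at $s_{ab}$, and the pair has Chernoff information $E_1$. Also $m_b-m_a=\Lambda'_{ab}(s_{ab})=0$ at $P_{ab}$. By Lemma~\ref{lem:active}, no $P\in\mathcal D$ is untied. Nor can any $\xi_x$ vanish, since the common support would then give $q_x=e^{-E_\alpha}f$ almost everywhere, contradicting $E_\alpha>0$. Thus every $P\in\mathcal D$ is regular, arises from a single unordered pair, and has $\max(s,1-s)\le\alpha^*<\alpha$.
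\end{proof}

\section{Infinite Input Alphabets}\label{app:infinite}

If $\mathcal X$ is infinite, pairwise quantities no longer determine even the exponent.

\begin{prop}
There is a channel with $\mathcal X=\{1,2,\dots\}$ in which every pair of rows has Chernoff information $\log2$, and for which the following holds. For each $\eta\in(0,1)$, some prior of finite entropy has $H(X|Y^n)\ge c\,2^{-\eta n}$ for all $n$.
\end{prop}

\begin{proof}
Under $Q_x$, let $Y$ be an infinite sequence of independent fair bits, except that bit $x$ equals $1$. Then $\Lambda_{ab}\equiv-\log2$ for $a\ne b$. Let $p_x\propto x^{-1-\eta}$. The most probable value of $X$ given $Y^n$ is the first position at which all $n$ observations equal $1$. Given $X=x>2^n$, this guess is wrong with probability $1-(1-2^{-n})^{x-1}\ge1-1/e$. Hence
\[
H(X|Y^n)\ge\E\big[1-\max_x\Pr(X=x\mid Y^n)\big]\ge(1-1/e)\Pr(X>2^n)\ge c\,2^{-\eta n}.\qedhere
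\]
\end{proof}

\end{document}
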